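\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\bb}{\mathbb}
\newcommand{\mcal}{\mathcal}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Fro}{\mathsf F}
\newcommand{\Ver}{\mathsf V}
\newcommand{\fol}{\mathrm{fol}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Hom}{\mathcal{H}om}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{conclusion}[thm]{Conclusion}

\newcommand{\mainstatement}{Let $X$ be a connected component of $S_\sharp$, let $\Phi\subset X$ be a finite set, and let $\ell\neq p$ be a prime. If $n>2m$ or $m=1$, there is a connected closed leaf $Y\subset X$ containing $\Phi$, whose $\ell$-adic monodromy group is open in that of $X$. For arbitrary $n>m$, there is an immersed closed leaf with the same properties.}
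\newcommand{\curvestatement}{Let $\overline X$ be a projective variety over $\Fpbar$, and let $X\subset\overline X$ be a smooth open subset, with complement of codimension at least two, equipped with a foliation of rank one. Let $z\in\overline X\setminus X$, let $\Phi\subset X$ be a finite set, and fix a lisse $\ell$-adic sheaf on $X$. Then there is a connected leaf $Y\subset X$ which is closed in $\overline X\setminus\{z\}$, contains $\Phi$, and has the same monodromy group as $X$.}

\title{An Existence Theorem for Smooth Closed Leaves\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct smooth closed leaves for the foliation defined by de Shalit and Goren on the special fiber of a unitary Shimura variety of signature $(n,m)$ at an inert prime. When $n>2m$ or $m=1$, such leaves pass through any finite set of regular points of a connected component, and their $\ell$-adic monodromy is open. This disproves the conjecture of Andr\'e--Oort type of these authors in its original form, for non-singular subvarieties. Its failure for possibly singular subvarieties was already known to them. In the remaining signatures we obtain immersed leaves.

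We first show that a foliation has many immersed closed leaves as soon as it has one leaf which is a suitable set-theoretic complete intersection with Frobenius-periodic conormal bundle. We then check these conditions for an Ekedahl--Oort stratum, using generalized Hasse invariants.

In rank one no initial leaf is needed. On a normal projective variety over $\Fpbar$, every $p$-closed foliation by curves has complete integral curves which are smooth away from one prescribed point. This also applies to Hilbert modular varieties.
\end{abstract}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{foliation} on a smooth variety $X$ is a sub-bundle $\F\subset T_X$ stable under the Lie bracket and under $p$-th powers. A \emph{leaf} is a \emph{smooth} locally closed subscheme $Y\subset X$ with $T_Y=\F|_Y$. Our subject is the existence of leaves which are closed in $X$.

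\subsection{Leaves in Positive Characteristic}
Over $\bb C$, exactly one analytic leaf passes through each point, and it is rarely algebraic. In characteristic $p$, a foliation is the kernel of the differential of a finite purely inseparable morphism $X\to X/\F$, see \cite{Eke87}. Pulling back complete intersections from $X/\F$ gives many closed subvarieties which are tangent to $\F$ along their smooth loci, as explained by Goren and de Shalit in \cite[\S2.3]{GdS22}.

These subvarieties are in general singular. For instance, a closed leaf $Y$ on a projective surface satisfies $Y^2=c_1(T_X/\F)\cdot Y$, which fails for a large multiple of an ample class. In fact, closed leaves need not exist at all.

\begin{ex}\label{ex-abelian}
Let $X$ be a simple ordinary abelian surface, and let $\F$ be the translation-invariant foliation given by the Lie algebra of a subgroup $\mu_p\subset X$. A connected closed leaf would be a smooth projective curve with trivial tangent bundle. Since $X$ is simple, there is none.
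\end{ex}

\subsection{Unitary Shimura Varieties and Main Results}
Let $E$ be an imaginary quadratic field, let $p$ be an odd prime inert in $E$, and let $0<m<n$. Let $S$ be the special fiber over $\Fpbar$ of the unitary Shimura variety of signature $(n,m)$ considered in \cite{dSG18}. In that paper, de Shalit and Goren construct a foliation of rank $m^2$ on a dense open subset $S_\sharp\subset S$. They exhibit two kinds of closed leaves: embedded Shimura varieties of signature $(m,m)$, and an Ekedahl--Oort stratum $S_\fol$. They conjecture in \cite[\S5.3]{dSG18} that there are no other global integral submanifolds.

In \cite[\S2.3]{GdS22}, they widen the definition of an integral subvariety to allow singularities. They then observe that the construction recalled above contradicts the conjecture, which settles it for the wider definition. However, the integral subvarieties of \cite[\S2.2.1]{dSG18} are non-singular by definition, and Example \ref{ex-abelian} shows that this construction cannot be expected to produce any. Our main theorem concerns the original definition. In its statement, monodromy refers to the $\ell$-adic Tate module of the universal abelian scheme.

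\begin{thm}[Theorem \ref{main-restate}]\label{main}
\mainstatement
\end{thm}

Here an \emph{immersed closed leaf} is a finite morphism $\nu:Y\to X$ from a smooth connected variety such that $d\nu$ identifies $T_Y$ with $\nu^*\F$.

\begin{cor}[Corollary \ref{conj-restate}]
If $n>2m$ or $m=1$, the conjecture of \cite[\S5.3]{dSG18} fails for non-singular closed subvarieties, at every level and every odd inert prime.
\end{cor}

\begin{rmk}
When $2\leq m<n\leq 2m$, the images of our immersed leaves may be singular. We do not claim a counterexample in those signatures.
\end{rmk}

Theorem \ref{main} rests on a general criterion, Theorem \ref{anchor-thm}, which produces many leaves from a single well-placed one. For foliations of rank one we can dispense with this initial leaf.

\begin{thm}[Theorem \ref{curve-restate}]\label{curve}
\curvestatement
\end{thm}

Since we are free to remove a point from $X$, the point $z$ can be any point outside $\Phi$. By Example \ref{ex-abelian}, it cannot be omitted.

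\begin{ex}[See Corollary \ref{cor-cusp}]
In signature $(n,1)$, we can take $z$ to be a cusp. The resulting curves are closed in the whole of $S$. They are therefore also closed leaves on the blow-up $S^\sharp$ to which \cite{dSG18} extends the foliation.
\end{ex}

\begin{ex}[See Corollary \ref{cor-hilbert}]
The tautological foliations of a Hilbert modular variety have no algebraic leaves in characteristic zero. Modulo $p$, each tautological foliation of rank one which is $p$-closed has a closed leaf through every finite subset of a connected component.
\end{ex}

Our basic device is to add large $p$-th powers to equations, which changes their behavior at infinity but not their differentials. It goes back to Abhyankar \cite{Abh57}, and was used by Kedlaya \cite{Ked05} and Achinger \cite{Ach17} to construct finite \'etale maps to affine spaces. By itself, it only gives leaves which are closed in a small affine open set. Most of our work consists in choosing this open set so that the leaves remain closed in $X$.

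\subsection{Plan of the Paper}
In Section \ref{sec-fol}, we recall the needed facts on foliations, and construct a full system of first integrals on a finite \'etale cover of a neighborhood of a leaf (Proposition \ref{prop-chart}).

In Section \ref{sec-closed}, we turn such systems into closed leaves (Proposition \ref{prop-perturb}), and deduce the general criterion (Theorem \ref{anchor-thm}).

In Section \ref{sec-curves}, we prove Theorem \ref{curve}.

In Section \ref{sec-app}, we apply these results to Shimura varieties and prove Theorem \ref{main}. The facts on the canonical filtration used there are collected in Appendix \ref{app}.

Section \ref{sec-open} lists two questions which we leave open.

\section{Foliations and First Integrals}\label{sec-fol}
\subsection{Definitions}
Varieties are irreducible and points are closed points. Leaves are allowed to be disconnected.

\begin{notation}
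We write $r\geq1$ for the rank of a foliation $\F$, and $c\geq1$ for its codimension. Its conormal bundle is $\N^\vee=(T_X/\F)^\vee\subset\Omega^1_X$. A \emph{first integral} is a function killed by $\F$. First integrals form a ring containing all $p$-th powers.

On a leaf $Y$, the bundle $\N^\vee|_Y$ carries the \emph{Bott connection}, given by $\nabla_\xi\alpha=\iota_\xi d\alpha$. Differentials of first integrals are horizontal for it.

For a vector bundle $M$, we write $M^{(p^e)}$ for its pull-back by the $e$-th power of the absolute Frobenius. On a smooth scheme, $M^{(p)}$ has a canonical connection for which the pulled-back sections are horizontal.
\end{notation}

\begin{df}
A vector bundle $M$ is \emph{periodic} if $M\simeq M^{(p^e)}$ for some $e\geq1$. A bundle with connection is \emph{of periodic type} if it is isomorphic to $M^{(p)}$ with its canonical connection, for some periodic $M$.
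\end{df}

Both classes are stable under direct sums, tensor products and duals.

\begin{reminder}\label{tools}
We will use the following standard results.
\begin{enumerate}
\item (Cartier descent, \cite[Thm.~5.1]{Kat70}.) On a smooth $k$-scheme, $M\mapsto M^{(p)}$ is an exact equivalence from vector bundles to vector bundles with integrable connection of zero $p$-curvature.
\item (\cite[Satz~1.4]{LS77}, \cite[Prop.~4.1.1]{Kat73}.) A periodic bundle on a smooth variety becomes trivial on a connected finite \'etale cover.
\item (Bertini, \cite[Thms.~6.3 and 6.10]{Jou83}.) Let $T$ be a variety and $T\to\bb P^N$ a morphism whose image has dimension at least two. Then the inverse image of a general hyperplane is non-empty and irreducible, of dimension $\dim T-1$.
\item (\cite[\S10.6]{Ser89}.) A compact $\ell$-adic Lie group $G$ has an open normal subgroup $G_0$, its Frattini subgroup, such that no proper closed subgroup of $G$ maps onto $G/G_0$.
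\end{enumerate}
\end{reminder}

\subsection{First Integrals Along a Leaf}
In this subsection, $X$ is a smooth affine variety with a foliation $\F$, and $Y\subset X$ is a closed leaf, possibly empty.

\begin{lem}\label{lem-integrals}
Let $\alpha$ be a horizontal section of $\N^\vee|_Y$. Let $\Phi\subset X\setminus Y$ be finite, and choose $\alpha_y\in\N^\vee_y$ for each $y\in\Phi$. Then there is a first integral $x\in\mcal O(X)$ with $dx|_Y=\alpha$ in $\N^\vee|_Y$, and $dx(y)=\alpha_y$ for all $y\in\Phi$. In particular, the differentials of first integrals generate $\N^\vee$.
\end{lem}
\begin{proof}
We first reduce to a local statement. Suppose that $X$ is covered by finitely many sets $\{f_j\neq0\}$ on which there are solutions $x_j$. Choose $M$ such that every $f_j^{p(M-1)}x_j$ is regular on $X$, and write $1=\sum_j g_jf_j^M$. Then $x=\sum_j(g_jf_j^M)^px_j$ is a first integral. Its $j$-th term has zero differential where $f_j$ vanishes, and $\sum_j(g_jf_j^M)^p=1$. Hence $x$ is a solution.

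Now fix $y\in X$. Choose $t_1,\dots,t_r\in\mathfrak m_y$ whose differentials give a frame of $\F^\vee$ near $y$, and let $\partial_1,\dots,\partial_r$ be the dual frame of $\F$. The vector fields $[\partial_i,\partial_j]$ and $\partial_i^p$ lie in $\F$ and kill $t_1,\dots,t_r$, so they vanish. As in the proof of Cartier descent, set
\[\Pi(f)=\sum_{\beta\in\{0,\dots,p-1\}^r}\frac{(-t)^\beta}{\beta!}\,\partial^\beta f.\]
The sum $\partial_i\Pi(f)$ telescopes to zero, so $\Pi(f)$ is a first integral. If $df(y)\in\N^\vee_y$, then each $\partial_if$ lies in $\mathfrak m_y$, so $\Pi(f)\equiv f$ modulo $\mathfrak m_y^2$. Thus every element of $\N^\vee_y$ is the differential of a local first integral. This solves the problem near points outside $Y$.

Near $y\in Y$, choose first integrals $x_1,\dots,x_c$ whose differentials form a frame of $\N^\vee$, and write $\alpha=\sum_i\phi_i\,dx_i|_Y$. As $\alpha$ is horizontal, we have $d\phi_i=0$. Since $Y$ is smooth, $\phi_i=\psi_i^p$ for some function $\psi_i$. Lifting $\psi_i$ to $X$, the function $\sum_i\psi_i^px_i$ is a local solution.
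\end{proof}

\begin{df}
A \emph{chart} over a non-empty open subset $\Omega$ of a foliated variety consists of a connected finite \'etale cover $\pi:\Omega'\to\Omega$ and first integrals $x_1,\dots,x_c\in\mcal O(\Omega')$ whose differentials form a frame of $\pi^*\N^\vee$. The chart is \emph{separating} if $(x_1,\dots,x_c)$ is injective on every fiber of $\pi$.
\end{df}

\begin{prop}\label{prop-chart}
Assume that $\N^\vee|_Y$, with its Bott connection, is of periodic type, and let $\Phi\subset X$ be finite. Then there is a chart over an open neighborhood of $Y\cup\Phi$. If $c>r$, it can be chosen separating.
\end{prop}
\begin{proof}
Write $\N^\vee|_Y\simeq M^{(p)}$ as bundles with connection, with $M\simeq M^{(p^e)}$. The bundles $\N^\vee$ and $(\N^\vee)^{(p^e)}$ are then isomorphic over $Y\cup\Phi$. Since $X$ is affine, such an isomorphism lifts to a homomorphism on $X$, which is invertible on a principal open neighborhood of $Y\cup\Phi$. Replace $X$ by this neighborhood. By Reminder \ref{tools}(2), there is a connected finite \'etale cover $\pi:X'\to X$ on which $\N^\vee$ is trivial.

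On $Y'=\pi^{-1}(Y)$, the bundle
\[\pi^*M\simeq\pi^*M^{(p^e)}\simeq(\pi^*\N^\vee|_{Y'})^{(p^{e-1})}\]
is trivial. Hence $\pi^*\N^\vee|_{Y'}$ has a \emph{horizontal} frame. By Lemma \ref{lem-integrals}, there are first integrals $x_1,\dots,x_c$ on $X'$ whose differentials are independent at every point of $\pi^{-1}(Y\cup\Phi)$.

Suppose now that $c>r$. Let $R$ be the complement of the diagonal in $X'\times_XX'$. It is finite over $X$, and its part $R_0$ above $Y\cup\Phi$ has dimension at most $r$. We modify the $x_i$ one at a time, and set
\[R_i=\{(y,y')\in R_{i-1}: x_i(y)=x_i(y')\}.\]
Pick a point $(y,y')$ on each irreducible component of $R_{i-1}$. For $w\in\mcal O(X')$ outside finitely many affine hyperplanes, the function $x_i+w^p$ takes different values at $y$ and $y'$ for each of these points. Replacing $x_i$ by $x_i+w^p$ does not change $dx_i$, and gives $\dim R_i\leq r-i$. Therefore $R_c$ is empty.

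Finally, remove from $X$ the image of the locus where $dx_1\wedge\dots\wedge dx_c$ vanishes. If $c>r$, also remove the image of the set of $(y,y')\in R$ with $x_i(y)=x_i(y')$ for all $i$. These images are closed and disjoint from $Y\cup\Phi$, and over their complement we have the required chart.
\end{proof}

\section{Construction of Closed Leaves}\label{sec-closed}
In this section, $\overline X$ is a projective variety with an ample line bundle $L$. A \emph{form} is a section of a positive power of $L$. We write $Z(h_1,\dots,h_c)$, or simply $Z(h)$, for the common zero set of some forms, and $D(a)$ for the affine open set $\overline X\setminus Z(a)$.

\subsection{Principal Neighborhoods}
\begin{lem}\label{lem-nbhd}
Let $b$ be a form, let $K$ be a closed subset of $D(b)$, and let $\Phi$ be a finite set disjoint from $\overline K\setminus K$. For every open set $\Omega\supset K\cup\Phi$, there is a form $a$ with $K\cup\Phi\subset D(a)\subset\Omega$.
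\end{lem}
\begin{proof}
For large $M$, there is a form $b'$ of the same degree as $b^M$ which vanishes on $\overline K$ and at no point of $\Phi\setminus K$. Replacing $b$ by $b^M+\lambda b'$ for a general $\lambda\in k$, we may assume that $K\cup\Phi$ is a closed subset of $D(b)$. Choose $f\in\mcal O(D(b))$ equal to $1$ on $K\cup\Phi$ and to $0$ on $D(b)\setminus\Omega$. If $fb^{M'}$ extends to $\overline X$, then $a=fb^{M'+1}$ has the required property.
\end{proof}

\subsection{Adding $p$-th Powers}
The next proposition is the form of Abhyankar's device that we need.

\begin{prop}\label{prop-perturb}
Let $a,h_1,\dots,h_c$ be forms. Assume that $U=D(a)$ is smooth, and carries a foliation of codimension $c$ and a chart $(\pi:U'\to U,x_1,\dots,x_c)$. Let $\Phi\subset U$ be finite, and fix a lisse $\ell$-adic sheaf on $U$. Then there is a connected closed leaf $Y\subset U'$ such that:
\begin{enumerate}
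\item $\pi(Y)$ contains $\Phi$;
\item the morphism $Y\to\overline X\setminus Z(a,h)$ is finite;
\item $Y$ and $U'$ have the same monodromy group;
\item if the chart is separating, the morphism in (2) is a closed immersion.
\end{enumerate}
\end{prop}
\begin{proof}
After replacing the forms and $L$ by powers, we may assume that all the forms are sections of $L$. Let $\overline\pi:\overline X{}'\to\overline X$ be the normalization of $\overline X$ in the function field of $U'$. It is finite, and $\overline\pi^{-1}(U)=U'$. We omit pull-backs along $\overline\pi$ from the notation.

Choose a finite-dimensional subspace $W_0\subset\mcal O(U)$ mapping onto $k^\Phi$. Choose generators $f_j$ of the ideal of $\Phi$ and generators $t_l$ of the algebra $\mcal O(U)$, and let $W$ be the span of the $f_j$ and the $f_jt_l$. The elements of $W$ vanish on $\Phi$, and they define an injective morphism from $U\setminus\Phi$ to a projective space.

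Choose $M$ such that the $a^Mx_i$, and the $a^Mw^p$ for $w\in W_0+W$, extend to sections of $L^M$ on $\overline X{}'$. Fix a power $q\geq p$ of $p$ with $q>M$. We consider the subschemes
\[Y=\{x_i+g_i^p=0,\ 1\leq i\leq c\}\subset U',\qquad g_i=(h_i/a)^{q/p}+w_i^0+w_i,\]
with $w_i^0\in W_0$ and $w_i\in W$. The equations of $Y$ have differentials $dx_1,\dots,dx_c$. Hence $Y$ is smooth of pure dimension $r$, and it is a closed leaf of $U'$.

(1) Fix a point of $U'$ above each point of $\Phi$, and choose the $w_i^0$ so that $Y$ contains these points. This condition does not involve the $w_i$.

(2) We have
\[a^q(x_i+g_i^p)=h_i^q+a^{q-M}s_i\]
for some sections $s_i$ of $L^M$ on $\overline X{}'$. At a common zero of the right-hand sides where $a$ vanishes, all the $h_i$ vanish. Thus $Y$ is closed in $\overline\pi^{-1}(\overline X\setminus Z(a,h))$, which proves (2).

(3) Let $G$ be the monodromy group of $U'$, and let $\widetilde U\to U'$ be the connected Galois cover with group $G/G_0$, as in Reminder \ref{tools}(4). Let $T_0\subset\widetilde U$ be the complement of the inverse image of $\Phi$, and let $T_i\subset T_0$ be the zero set of the first $i$ equations. Suppose that $i\leq c$, and that $w_1,\dots,w_{i-1}$ have been chosen so that $T_{i-1}$ is irreducible of dimension $r+c-i+1\geq2$. If $e_1,\dots,e_s$ is a basis of $W$, the morphism
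\[\bigl[\,x_i+(h_i/a)^q+(w_i^0)^p:e_1^p:\dots:e_s^p\,\bigr]:T_{i-1}\longrightarrow\bb P^s\]
has finite fibers. Since $k$ is perfect, a general hyperplane pulls back to an equation of the form $x_i+g_i^p=0$. By Bertini's theorem, we can choose $w_i$ so that $T_i$ is irreducible of dimension $r+c-i$.

The inverse image of $Y$ in $\widetilde U$ has pure dimension $r\geq1$ and differs from $T_c$ by a finite set. It is therefore connected. It follows that $Y$ is connected and that its monodromy group maps onto $G/G_0$, so this group is $G$.

(4) The $g_i$ are functions on $U$. Hence two points of $Y$ in the same fiber of $\pi$ have the same values of $x_1,\dots,x_c$, and they coincide if the chart is separating. A finite unramified morphism of $k$-varieties which is injective on points is a closed immersion.
\end{proof}

\subsection{A Criterion for the Existence of Closed Leaves}
Let $X\subset\overline X$ be a smooth open subset with a foliation of rank $r$ and codimension $c$. To obtain leaves closed in $X$ from Proposition \ref{prop-perturb}, we need $Z(a,h)$ to be disjoint from $X$. In other words, we need a chart around the whole of $X\cap Z(h)$. This leads to the following definition.

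\begin{df}
An \emph{anchor} is a closed leaf $Y_0\subset X$ such that:
\begin{enumerate}
\item $Y_0=X\cap Z(h_1,\dots,h_c)$ as sets, for some forms $h_1,\dots,h_c$;
\item $Y_0$ is a closed subset of $D(b)$, for some form $b$;
\item $\N^\vee|_{Y_0}$, with its Bott connection, is of periodic type.
\end{enumerate}
\end{df}

\begin{thm}\label{anchor-thm}
Assume that $X$ has an anchor. Let $\Phi\subset X$ be finite, and fix a lisse $\ell$-adic sheaf on $X$. Then there is an immersed closed leaf $\nu:Y\to X$ whose image contains $\Phi$ and whose monodromy group is open in that of $X$. If $c>r$, we can take $\nu$ to be a closed immersion.
\end{thm}
\begin{proof}
Let $Y_0$ be an anchor. Since it is closed in $X$, the set $\Phi$ is disjoint from $\overline{Y_0}\setminus Y_0$. By Lemma \ref{lem-nbhd}, $Y_0\cup\Phi$ has an affine neighborhood in $X$. Proposition \ref{prop-chart} gives a chart over a smaller neighborhood $\Omega$, which is separating if $c>r$. Applying Lemma \ref{lem-nbhd} again, we choose a form $a$ with $Y_0\cup\Phi\subset U=D(a)\subset\Omega$, and restrict the chart to $U$. We then have
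\[X\cap Z(a,h)=Y_0\cap Z(a)=\emptyset.\]
The leaf $Y$ of Proposition \ref{prop-perturb} is therefore finite over $X$, and embedded in $X$ if $c>r$. Its monodromy group is that of $U'$. This group is open in the monodromy group of $X$, because $\pi_1(U)\to\pi_1(X)$ is surjective and $U'\to U$ is finite \'etale.
\end{proof}

\section{Foliations by Curves}\label{sec-curves}
In this section $k=\Fpbar$, and we keep the notation $\overline X$, $L$. We now proceed in the opposite order: we choose the first integrals first, and then find forms $h_i$ whose zero set avoids their critical locus.

\subsection{Cutting Out a Point}
The next lemma uses the fact that line bundles of degree zero on curves over $\Fpbar$ are torsion. This is a familiar argument, used for instance in \cite{MB89}.

\begin{lem}\label{lem-point}
Let $T\subset\overline X$ be a closed subset of pure dimension $c\geq1$, all of whose irreducible components contain a point $z$. Then there are forms $h_1,\dots,h_c$ with $T\cap Z(h)=\{z\}$.
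\end{lem}
\begin{proof}
Suppose that $c\geq2$, and let $h_1$ be a general form of large degree vanishing at $z$. For each component $T_j$, Bertini's theorem shows that $(T_j\setminus\{z\})\cap Z(h_1)$ is irreducible. The set $T_j\cap Z(h_1)$ has pure dimension $c-1\geq1$, so it is irreducible too, and it contains $z$. By induction we may assume that $c=1$.

Give $T$ its reduced structure. The ring $\mcal O_{T,z}$ contains the conductor of its normalization. Hence there is $n_0\geq1$ such that every family of integers $n_\beta\geq n_0$, indexed by the branches of $T$ at $z$, is the family of orders of vanishing of some $f\in\mcal O_{T,z}$. Every component $T_j$ has a branch at $z$. For large $M$, we can therefore arrange that the $n_\beta$ belonging to $T_j$ add up to $M\deg(L|_{T_j})$, for all $j$.

The function $f$ defines an effective Cartier divisor $\Delta$ with support $\{z\}$, and $L^M|_T(-\Delta)$ has degree zero on every component. Such line bundles are the points of a group scheme of finite type over $\Fpbar$, so they have finite order. Thus some power of $L|_T$ has a section vanishing exactly at $z$. By Serre vanishing, a power of this section lifts to $\overline X$.
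\end{proof}

\subsection{Existence of Leaves}
\begin{thm}[Theorem \ref{curve}]\label{curve-restate}
\curvestatement
\end{thm}
\begin{proof}
Here $\dim\overline X=c+1\geq2$. Let $a_0$ be a general form of large degree vanishing on $\overline X\setminus X$. Then $U_0=D(a_0)$ satisfies $\Phi\subset U_0\subset X$. By Bertini's theorem $X\cap Z(a_0)$ is irreducible. As $\overline X\setminus X$ has codimension at least two, $Z(a_0)$ is irreducible, and it contains $z$. Replacing $L$ by a power, we assume that $a_0$ is a section of $L$.

We claim that there are first integrals $x_1,\dots,x_c$ on $U_0$ such that the zero set $J$ of $dx_1\wedge\dots\wedge dx_c$ is an irreducible hypersurface, with $J\cap\Phi=\emptyset$ and $z\in\overline J$.

By Lemma \ref{lem-integrals}, there is a finite-dimensional space $I$ of first integrals whose differentials generate $\N^\vee$ on $U_0$. Choose $x_1,\dots,x_{c-1}\in I$ general, and set $\eta=dx_1\wedge\dots\wedge dx_{c-1}$, with $\eta=1$ if $c=1$. The matrices of size $c\times(c-1)$ of non-maximal rank have codimension two. A dimension count therefore shows that $U_1=\{\eta\neq0\}$ contains $\Phi$ and has complement of codimension at least two in $U_0$. The sections $\eta\wedge dx$, for $x\in I$, generate $\det\N^\vee$ on $U_1$, and define a morphism $\phi:U_1\to\bb P^{N}$.

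For large $M$, choose sections $s_0,\dots,s_{N'}$ of $L^M$ which generate $\mathfrak m_zL^M$ and embed $\overline X\setminus\{z\}$. Let $\Gamma\subset\overline X\times\bb P^{N'}\times\bb P^{N}$ be the closure of the graph of $([s_0^p:\dots:s_{N'}^p],\phi)$ over $U_1$. The projection of $\Gamma$ to the first two factors is the image of the blow-up of $\overline X$ at $z$ under an injective morphism. Hence the fiber $\Gamma_z$ has positive dimension, and it meets every divisor of bidegree $(1,1)$ in $\bb P^{N'}\times\bb P^N$.

Take such a divisor to be general. By Bertini's theorem, its inverse image in $\Gamma$ is irreducible and meets the open subset $U_1$. It also avoids $\Phi$. Its intersection with $U_1$ is the zero set of $\eta\wedge dx_c$ for a first integral
\[x_c=\sum_j(s_j/a_0^M)^p\,y_j,\qquad y_j\in I.\]
So $J\cap U_1$ is irreducible, and its closure contains $z$. It is dense in $J$, because $J$ has pure codimension one. This proves the claim.

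We now apply Lemma \ref{lem-point} to $T=Z(a_0)\cup\overline J$, and obtain forms $h_1,\dots,h_c$ with $T\cap Z(h)=\{z\}$. The set $K=Z(h)\setminus\{z\}$ is closed in $D(a_0)$ and disjoint from $J$. By Lemma \ref{lem-nbhd}, there is a form $a$ with
\[K\cup\Phi\subset U=D(a)\subset U_0\setminus J.\]
Then $Z(a,h)=\{z\}$, and $(\mathrm{id}_U,x_1,\dots,x_c)$ is a separating chart over $U$. Since $\pi_1(U)\to\pi_1(X)$ is surjective, Proposition \ref{prop-perturb} gives the required leaf.
\end{proof}

\section{Applications}\label{sec-app}
We keep $k=\Fpbar$.

\subsection{Unitary Shimura Varieties}
Let $E$, $p$ and $0<m<n$ be as in the introduction. Following \cite[\S2.1]{dSG18}, let $S$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $n+m$, with an action of $\mcal O_E$ of signature $(n,m)$ and a full level structure of level at least $3$ and prime to $p$. It is smooth of dimension $nm$.

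\begin{notation}
Let $H$ be the first de Rham cohomology of the universal abelian scheme. It has a Gauss--Manin connection $\nabla$, a Hodge sub-bundle $\omega$, and horizontal maps $\Fro:H^{(p)}\to H$ and $\Ver:H\to H^{(p)}$, with
\[\ker\Fro=\operatorname{im}\Ver=\omega^{(p)},\qquad\ker\Ver=\operatorname{im}\Fro.\]
The action of $\mcal O_E$ gives a decomposition $H=H(\Sigma)\oplus H(\overline\Sigma)$, whose two types are exchanged by Frobenius pull-back. The bundles $\mcal P=\omega(\Sigma)$ and $\mcal Q=\omega(\overline\Sigma)$ have ranks $n$ and $m$. Let $S_\sharp\subset S$ be the open set where $\Ver:\mcal P\to\mcal Q^{(p)}$ is surjective, and let $\mcal P_0$ be the kernel of this map on $S_\sharp$.
\end{notation}

\begin{reminder}\label{shimura-facts}
We will use the following results.
\begin{enumerate}
\item (\cite{dSG18}.) The Kodaira--Spencer map $T_S\to\Hom(\mcal P,H(\Sigma)/\mcal P)$ is an isomorphism. On $S_\sharp$, the kernel $\F$ of $T_S\to\Hom(\mcal P_0,H(\Sigma)/\mcal P)$ is a foliation, of rank $r=m^2$ and codimension $c=m(n-m)$.
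\item (\cite{dSG18}.) The set $S_\sharp$ is the union of the Ekedahl--Oort strata whose closure contains a certain stratum $S_\fol$ of dimension $m^2$. This stratum is a closed leaf of $\F$.
\item (\cite{VW13}.) Every Ekedahl--Oort type of signature $(n,m)$ occurs on $S$.
\item (\cite{Lan13}.) The minimal compactification $S^{\min}$ is normal and projective, and $\det\omega$ extends to an ample line bundle $L$ on it. When $m=1$, the boundary is a finite set of cusps.
\item (Boxer \cite[Thms.~A, B and \S1.6]{Box15}, proved there for PEL data of types A and C; see also Goldring--Koskivirta \cite{GK19}.) There are reduced closed subschemes $S^{\min}=S_0\supset S_1\supset\cdots$ such that $S_i\cap S$ is the union of the strata of codimension at least $i$. On each $S_i$ there is a section $A_i$ of a positive power of $L$ whose zero set is $S_{i+1}$.
\end{enumerate}
\end{reminder}

We will show that $S_\fol$ is an anchor. The first step is to keep it away from the boundary.

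\begin{lem}\label{lem-prank}
The closure of $S_\fol$ in $S^{\min}$ is contained in $S$.
\end{lem}
\begin{proof}
The locus of $p$-rank zero in $S$ is a union of strata, and it is proper over $k$ by \cite{Oor74}. By Reminder \ref{shimura-facts}(2), it contains $S_\fol$ as soon as it meets $S_\sharp$. By Reminder \ref{shimura-facts}(3), it is thus enough to write down a suitable Dieudonn\'e module modulo $p$.

Let $g=n+m$. Take a symplectic vector space with a basis $e_1,\dots,e_g$ of type $\Sigma$ and a dual basis $f_1,\dots,f_g$ of type $\overline\Sigma$, each spanning a Lagrangian subspace. Set $\mcal P=\langle e_1,\dots,e_n\rangle$ and $\mcal Q=\langle f_{n+1},\dots,f_g\rangle$. Since $m<n$, there is a bijection $\tau:\{m+1,\dots,g\}\to\{1,\dots,n\}$ with $\tau(n+i)=i+1$ for $1\leq i\leq m$. Define
\[\Ver(e_i)=\begin{cases}f_{n+i}^{(p)}&i\leq m,\\0&i>m,\end{cases}\qquad\Ver(f_j)=\begin{cases}0&j\leq m,\\e_{\tau(j)}^{(p)}&j>m.\end{cases}\]
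The kernel of $\Ver$ and its image $(\mcal P\oplus\mcal Q)^{(p)}$ are both Lagrangian. Hence its adjoint $\Fro$ satisfies $\ker\Fro=\operatorname{im}\Ver$ and $\operatorname{im}\Fro=\ker\Ver$, and we have defined an Ekedahl--Oort type of signature $(n,m)$.

The map $\Ver:\mcal P\to\mcal Q^{(p)}$ is surjective. On $\mcal P\oplus\mcal Q$, up to Frobenius twists, $\Ver$ acts by
\[e_1\mapsto f_{n+1}\mapsto e_2\mapsto\dots\mapsto e_m\mapsto f_{n+m}\mapsto e_{m+1}\mapsto0\]
and kills the other basis vectors. It is nilpotent, so the $p$-rank is zero.
\end{proof}

Next we identify the Bott connection. Let $\mcal C$ be the kernel of $\Ver$ on $H(\Sigma)$. It is a horizontal sub-bundle of rank $n$, and $\mcal P_0=\mcal P\cap\mcal C$ on $S_\sharp$. As it is the image of $H(\overline\Sigma)^{(p)}$ under $\Fro$, it locally has horizontal frames.

\begin{lem}\label{lem-bott}
Along any leaf $Y$, the sub-bundle $\mcal P_0\subset\mcal C$ is horizontal, and there is an isomorphism of bundles with connection
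\[\N^\vee|_Y\simeq\Hom(\mcal C/\mcal P_0,\mcal P_0)|_Y.\]
\end{lem}
\begin{proof}
On $S_\sharp$, the map $\mcal C/\mcal P_0\to H(\Sigma)/\mcal P$ is injective on fibers, and both sides have rank $m$. It is thus an isomorphism. By Reminder \ref{shimura-facts}(1), the map $T_S\to\Hom(\mcal P_0,\mcal C/\mcal P_0)$ induced by $\nabla$ is surjective with kernel $\F$. This gives the first assertion and the isomorphism of bundles.

In a local horizontal frame of $\mcal C$, the sub-bundle $\mcal P_0$ defines a morphism $\phi$ to the Grassmannian $\mathrm{Gr}(n-m,n)$, and the map above is $d\phi$. Hence $\N^\vee=\phi^*\Omega^1_{\mathrm{Gr}}$. Since $d\phi$ kills $\F$, pull-backs of $1$-forms are horizontal for the Bott connection. For the same reason, pull-backs of sections of the tautological sub-bundle and quotient bundle are horizontal for $\nabla$ along $Y$. The two connections therefore have a common local horizontal frame, so they agree.
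\end{proof}

\begin{prop}\label{prop-anchor}
Let $\overline X$ be a connected component of $S^{\min}$, and let $X=\overline X\cap S_\sharp$. Then $Y_0=X\cap S_\fol$ is an anchor.
\end{prop}
\begin{proof}
By Serre vanishing, suitable powers of $A_0,\dots,A_{c-1},A_c$ lift to forms $h_1,\dots,h_c,b$ on $\overline X$. By induction, $Z(h_1,\dots,h_i)=\overline X\cap S_i$. The only stratum of $S_\sharp$ of codimension at least $c$ is $S_\fol$, so $X\cap Z(h)=Y_0$.

The form $b$ does not vanish on $Y_0$. By Lemma \ref{lem-prank}, the set $\overline{Y_0}\setminus Y_0$ lies in strata of $S$ of codimension greater than $c$, where $b$ vanishes. Thus $Y_0$ is closed in $D(b)$, and in particular it is affine.

We now restrict all bundles to a connected component of $Y_0$, and use the filtration $W_\bullet$ of Conclusion \ref{concl-canonical}, with graded pieces $B_i$. We have $\mcal C=W_t(\Sigma)$ for some $t$. By Lemma \ref{lem-bott} and Conclusion \ref{concl-canonical}(3), the filtrations induced on $\mcal P_0=\omega\cap\mcal C$ and on $\mcal C/\mcal P_0$ consist of horizontal sub-bundles. Each of their non-zero graded pieces is isomorphic, with its connection, to some $B_i(\Sigma)$, and so is of periodic type.

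The connection on $\mcal C$ has zero $p$-curvature. By Cartier descent, each of $\mcal P_0$ and $\mcal C/\mcal P_0$ is of the form $M^{(p)}$ with its canonical connection, where $M$ is an iterated extension of periodic bundles. These extensions split because $Y_0$ is affine, so $M$ is periodic. Hence $\mcal P_0$ and $\mcal C/\mcal P_0$ are of periodic type, and so is $\N^\vee|_{Y_0}$ by Lemma \ref{lem-bott}.
\end{proof}

Before proving the main theorem, we record what Theorem \ref{curve} gives when $m=1$.

\begin{cor}\label{cor-cusp}
Assume that $m=1$, and let $X\subset\overline X$ be as in Proposition \ref{prop-anchor}. Then $\overline X\setminus X$ is finite and non-empty. For every $z\in\overline X\setminus X$, every finite set $\Phi\subset X$ and every $\ell\neq p$, there is a connected leaf through $\Phi$ which is closed in $\overline X\setminus\{z\}$ and has the same $\ell$-adic monodromy group as $X$. If $z$ is a cusp, this leaf is closed in $S$.
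\end{cor}
\begin{proof}
For $m=1$, the complement of $S_\sharp$ in $S$ is the zero-dimensional stratum \cite[\S2.1.3]{dSG18}. Hence $\overline X\setminus X$ is finite, and it has codimension $n\geq2$. It contains $\overline X\cap S_n$, which is the zero set of $n$ forms on a projective variety of dimension $n$, and so is non-empty. We can now apply Theorem \ref{curve-restate}.
\end{proof}

\begin{thm}[Theorem \ref{main}]\label{main-restate}
\mainstatement
\end{thm}
\begin{proof}
By Proposition \ref{prop-anchor}, Theorem \ref{anchor-thm} applies to $X$ and gives an immersed closed leaf. It gives an embedded one when $c>r$, that is when $m(n-m)>m^2$, or equivalently $n>2m$. The case $m=1$ follows from Corollary \ref{cor-cusp}.
\end{proof}

\begin{cor}\label{conj-restate}
If $n>2m$ or $m=1$, every connected component of $S_\sharp$ contains a connected closed leaf which lies neither in $S_\fol$ nor in any embedded Shimura variety of signature $(m,m)$.
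\end{cor}
\begin{proof}
Apply Theorem \ref{main-restate} to a set $\Phi\not\subset S_\fol$, and let $Y\subset X$ be the resulting leaf. The integral model of $S$ has a smooth compactification whose boundary is a relative normal crossings divisor \cite{Lan13}. By specialization of tame fundamental groups \cite[Exp.~XIII]{SGA1}, the monodromy group of $X$ is that of a connected component of the complex Shimura variety. The identity component of its Zariski closure is therefore the special unitary group, which has no non-zero invariant vector in the Tate module. The same then holds for every open subgroup of the monodromy group of $Y$.

On the other hand, an embedded Shimura variety of signature $(m,m)$ comes from a decomposition of the hermitian space with a definite summand of dimension $n-m>0$. Along it, the monodromy acts on the corresponding part of the Tate module through a finite group. Hence it cannot contain $Y$.
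\end{proof}

\subsection{Hilbert Modular Varieties}
Let $X$ be a connected component of the special fiber over $k$ of a Hilbert modular variety, for a totally real field of degree at least two in which $p$ is unramified. Each $p$-adic embedding $\sigma$ of this field defines a line sub-bundle $\F_\sigma\subset T_X$. By \cite[\S3.2]{GdS22}, it is $p$-closed exactly when the prime induced by $\sigma$ has residue degree one.

\begin{cor}\label{cor-hilbert}
If $\F_\sigma$ is $p$-closed, every finite subset of $X$ lies on a connected closed leaf of $\F_\sigma$. For a given $\ell\neq p$, this leaf can be chosen with the same $\ell$-adic monodromy group as $X$.
\end{cor}
\begin{proof}
The minimal compactification of $X$ is projective, and its boundary is a non-empty finite set \cite{Cha90}. We apply Theorem \ref{curve-restate} with $z$ a cusp.
\end{proof}

\section{Further Questions}\label{sec-open}
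\subsection{The Remaining Signatures}
The inequality $c>r$ is used only to make the chart of Proposition \ref{prop-chart} separating. We do not know whether embedded closed leaves with open monodromy exist when $2\leq m<n\leq2m$.

\subsection{Complete Leaves}
All the leaves constructed here are affine, and we have no control over the singularities of their closures at infinity. Our method therefore says nothing about leaves of the extended foliation on $S^\sharp$ which are both smooth and proper. It remains possible that these satisfy a statement of Andr\'e--Oort type.

\appendix
\section{The Canonical Filtration}\label{app}
The canonical filtration is due to Ekedahl and Oort \cite{Oor01}. We recall its construction in order to keep track of the connection, which is needed in Proposition \ref{prop-anchor}.

\subsection{Construction and Graded Pieces}
We restrict $H$ to a connected component of an Ekedahl--Oort stratum, which is smooth. For a sub-bundle $W\subset H$, set
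\[\Fro W=\Fro(W^{(p)}),\qquad\Ver^{-1}W=\Ver^{-1}(W^{(p)}).\]
These subsheaves are horizontal, because $W^{(p)}$, $\Fro$ and $\Ver$ are. Let $\mcal W$ be the set of subsheaves obtained from $0$ and $H$ by iterating the two operations. The fibers of $(H,\Fro,\Ver)$ are all isomorphic and the base is reduced. By induction, every member of $\mcal W$ is therefore an $\mcal O_E$-stable sub-bundle whose formation commutes with taking fibers.

Both operations preserve inclusions, and $\Fro W\subset\Fro H=\Ver^{-1}0\subset\Ver^{-1}W'$ for all $W$ and $W'$. By induction on the number of operations, any two members of $\mcal W$ are comparable. So $\mcal W$ is a finite chain
\[0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_s=H.\]
Set $B_i=W_i/W_{i-1}$. Since $\ker\Fro=\operatorname{im}\Ver$, there are horizontal exact sequences
\[0\longrightarrow\Ver^{-1}W_i/\Ver^{-1}W_{i-1}\xrightarrow{\ \Ver\ }B_i^{(p)}\xrightarrow{\ \Fro\ }\Fro W_i/\Fro W_{i-1}\longrightarrow0.\tag{$*$}\]
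The chain
\[\Fro W_0\subset\dots\subset\Fro W_s=\Ver^{-1}W_0\subset\dots\subset\Ver^{-1}W_s\]
runs through all the members of $\mcal W$. Hence exactly $s$ of its $2s$ successive quotients are non-zero, and these are the $B_j$. For each $i$, at least one outer term of $(*)$ is non-zero, so exactly one is. We obtain a permutation $\sigma$ and $\mcal O_E$-linear horizontal isomorphisms $B_i^{(p)}\simeq B_{\sigma(i)}$. Iterating them shows that each $B_i(\Sigma)$ and $B_i(\overline\Sigma)$ is periodic, and hence that each is of periodic type.

Finally, since $\ker\Fro=\omega^{(p)}$, the kernel of $\Fro$ in $(*)$ is, on each fiber, the Frobenius pull-back of the image of $\omega\cap W_i$ in $B_i$. This image is thus everywhere zero or everywhere equal to $B_i$.

\begin{conclusion}\label{concl-canonical}
On a connected component of an Ekedahl--Oort stratum, $H$ has a filtration $W_\bullet$ by horizontal $\mcal O_E$-stable sub-bundles such that:
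\begin{enumerate}
\item $\ker\Ver$ is one of the $W_i$;
\item each $B_i(\Sigma)$ and $B_i(\overline\Sigma)$, with its induced connection, is of periodic type;
\item each $\omega\cap W_i$ is a sub-bundle, and its image in $B_i$ is $0$ or $B_i$.
\end{enumerate}
\end{conclusion}

\end{document}
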